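\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{introPunctured}{Theorem \ref{thm.punctured}}
\newtheorem*{introGeneral}{Theorem \ref{thm.general}}
\newtheorem*{introLeast}{Theorem \ref{thm.least}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\RRR}{\mathcal{R}}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\eu}{eu}

\numberwithin{equation}{section}

\begin{document}

\title[Torsion and Entropy]{Homological Torsion, Veering Triangulations and Pseudo-Anosov Maps with Small Entropy}
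\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The volume and the first Betti number of a pseudo-Anosov mapping torus are bounded linearly by the normalized entropy $|\chi|\log\lambda$ of the monodromy, by theorems of Kojima--McShane and Agol--Leininger--Margalit. We find the corresponding bound for the torsion in first homology. When all singularities are punctures, the order of the torsion is at most $\lambda^{7|\chi|}$. On closed surfaces no function of the normalized entropy bounds it. We show that its logarithm is always at most $125\,|\chi|\log\lambda\cdot\log(2+1/\log\lambda)$, and we construct examples in every genus for which this is sharp up to the constant. This determines, up to universal constants, the least entropy in genus $g$ needed for torsion of a given size.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{chap.intro}

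A pseudo-Anosov map $f$ of a surface $S$ has a dilatation $\lambda>1$ and an \term{entropy} $h=\log\lambda$. In \cite{Pe}, Penner shows that the least entropy on the closed surface of genus $g$ is comparable to $1/g$. The natural measure of the size of $f$ is therefore its \term{normalized dilatation} $P=\lambda^{|\chi(S)|}$. Farb, Leininger and Margalit prove in \cite{FLM} that a bound on $P$ leaves only finitely many mapping tori $M_f$, once the singular orbits are removed. Agol gives a second proof in \cite{Ag}, using \term{veering triangulations}. We review this background in Sections \ref{sec.pa} and \ref{sec.veering}.

For two invariants of $M_f$, the dependence on $P$ is known up to a constant that does not involve the genus. Kojima and McShane \cite{KM} bound the hyperbolic volume by $3\pi\log P$. Agol, Leininger and Margalit \cite{ALM} bound the first Betti number by a multiple of $\log P$. They also prove that the least entropy in genus $g$ of a map fixing a $k$-dimensional subspace of homology is comparable to $(k+1)/g$.

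The remaining part of $H_1(M_f;\ZZ)$ is its torsion subgroup, whose order we write as $\tor(f)$. It has mostly been studied in towers of covers, where its growth is related to volume \cite{Le} and to homological eigenvalues \cite{Ko,Liu}. For a single $3$-manifold the volume gives no bound on torsion (see \cite{BGS}). If $1$ is not an eigenvalue of $f$ on homology, then $\tor(f)\leq(1+\lambda)^{b_1(S)}$, but this is exponential in the genus however small the entropy is. If $f$ is \term{fully punctured}, meaning that all of its singularities are punctures, then Tsang \cite{Ts} bounds the number of veering tetrahedra by $P^2/2$. This bounds $\tor(f)$ by an exponential in $P^2$. The results of \cite{KM} and \cite{ALM} thus leave two questions, and we know of no earlier answer to either:
\begin{enumerate}
    \item Is $\log\tor(f)$ bounded by a universal multiple of $\log P$?
    \item What is the least entropy $L(g,T)$ of a pseudo-Anosov map $f$ of the closed surface of genus $g$ with $\tor(f)\geq T$?
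\end{enumerate}
In Section \ref{chap.upper} we give a positive answer to the first question for fully punctured maps.

\begin{introPunctured}
    If $f$ is fully punctured, then $\tor(f)\leq P^7$.
\end{introPunctured}

\noindent For closed surfaces the answer is negative, and $\tor(f)$ can be arbitrarily large while $P$ stays bounded (Corollary \ref{cor.unbounded}). The correct general statement has one more factor.

\begin{introGeneral}
    Every pseudo-Anosov map $f:S\to S$ of entropy $h$ satisfies
    $$\log\tor(f)\leq 125\,|\chi(S)|\,h\,\log\left(2+\frac1h\right).$$
\end{introGeneral}

\noindent Both theorems rest on an inequality proved in Section \ref{chap.degrees}: the product of the numbers $\deg(e)-3$ over all edges $e$ of the veering triangulation is at most $P^3$. We then bound the minors of a presentation matrix for homology in terms of this product. The number of tetrahedra, which may be exponentially larger than $\log P$, does not enter the estimate.

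In Section \ref{chap.examples} we construct mapping tori of small entropy that have degree one maps onto Seifert fibered spaces with many singular fibers. They show that Theorem \ref{thm.general} is sharp up to its constant, and they complete the answer to the second question.

\begin{introLeast}
    There is a constant $C$ such that, for all $g\geq2$ and $T\geq2$,
    $$\frac1C\,E(g,T)\leq L(g,T)\leq C\,E(g,T),\quad\mbox{where }E(g,T)=\frac1g\left(1+\frac{\log T}{\log(2+g/\log T)}\right).$$
\end{introLeast}

\noindent We do not find the best constants. In particular, we only show that the best exponent in Theorem \ref{thm.punctured} lies between $1$ and $7$.

\subsection{Pseudo-Anosov Maps and Mapping Tori}\label{sec.pa}

Surfaces are connected, oriented and of finite type, and their homeomorphisms preserve orientation. A surface carrying a pseudo-Anosov map is assumed to have negative Euler characteristic. Homology has integer coefficients. The mapping torus of $f:S\to S$ is
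$$M_f=S\times[0,1]\,/\,(x,1)\sim(f(x),0).$$

\begin{defn}
    Let $S^\circ$ be the surface obtained from $S$ by removing the singularities of the invariant foliations of $f$. The restriction $f^\circ:S^\circ\to S^\circ$ is fully punctured and has the same dilatation as $f$. Choose points $z_1,\dots,z_s$, one from each $f$-orbit in $S\setminus S^\circ$. A small loop $\mu_i$ around $z_i$ in $S^\circ$ is the \term{meridian} of that orbit.
\end{defn}

The manifold $M_{f^\circ}$ is the complement of $s$ closed curves in $M_f$, and so
\begin{equation}\label{eq.filling}
    H_1(M_f)=H_1(M_{f^\circ})/\langle\mu_1,\dots,\mu_s\rangle.
\end{equation}

\begin{claim}\label{cl.chi}
    $s\leq|\chi(S^\circ)|\leq3|\chi(S)|$.
\end{claim}
\begin{proof}
    Let $p(z)$ be the number of prongs at a singularity or puncture $z$. The Euler--Poincar\'e formula reads
    $$\sum_{z\in S\setminus S^\circ}(p(z)-2)+\sum_{z\text{ a puncture of }S}p(z)=2|\chi(S)|.$$
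    Every term is at least $1$, so $\#(S\setminus S^\circ)\leq2|\chi(S)|$. Both inequalities follow from $|\chi(S^\circ)|=|\chi(S)|+\#(S\setminus S^\circ)$.
\end{proof}

We will use Penner's lower bound \cite{Pe}: on the closed surface of genus $g\geq2$,
\begin{equation}\label{eq.penner}
    h\geq\frac{\log2}{12g-12}.
\end{equation}
We will also need the following source of pseudo-Anosov maps. The Dehn twist about a curve $c$ is written $T_c$.

\begin{thm}[Fathi \cite{Fa}]\label{thm.fathi}
    Let $\psi$ be a mapping class of a closed surface of genus at least $2$, and let $c$ be a simple closed curve whose images under the powers of $\psi$ fill the surface. Then $\psi T_c^r$ is pseudo-Anosov for all but finitely many $r\in\ZZ$.
\end{thm}

\subsection{Veering Triangulations}\label{sec.veering}

Suppose that $f$ is fully punctured. Its invariant foliations are the horizontal and vertical foliations of a flat structure on $S$. Lift this structure to the universal cover of $S$ and take the metric completion. We call the added points \term{singular}. No horizontal or vertical segment joins two singular points. The group $\pi_1(M_f)$ acts on this space by affine maps, with derivatives $\pm\mathrm{diag}(\lambda^j,\lambda^{-j})$, $j\in\ZZ$.

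By a \term{rectangle} we mean an embedded Euclidean rectangle with horizontal and vertical sides and with no singular point in its interior. A maximal rectangle has one singular point in the interior of each side. The triangulation below was constructed by Agol \cite{Ag}, and its description by rectangles is due to Gu\'eritaud \cite{Gu}. See also \cite{MT}.

\begin{thm}[Agol, Gu\'eritaud]\label{thm.veering}
    $M_f$ has a finite ideal triangulation $\TTT$ with the following properties.
    \begin{enumerate}
        \item The tetrahedra of the lift of $\TTT$ to the universal cover correspond equivariantly to the maximal rectangles, the vertices being the four singular points on the boundary. The faces and edges correspond to the triples and pairs of singular points that lie on a common rectangle.
        \item The tetrahedra of $\TTT$ can be numbered $R_1,\dots,R_n$ so that $\TTT$ is obtained by layering ideal triangulations $\TTT_0,\dots,\TTT_n$ of $S$ by saddle connections. To pass from $\TTT_{i-1}$ to $\TTT_i$, one replaces the edge joining the left and right sides of $R_i$ by the edge joining its top and bottom. The last triangulation $\TTT_n$ is the image of $\TTT_0$ under $f$ or $f^{-1}$, whichever divides widths by $\lambda$.
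    \end{enumerate}
\end{thm}

We regard each edge as a straight segment, and we write $\wid$ for the width of a segment or a rectangle. Widths depend on a choice of lift, but ratios of widths within one tetrahedron do not. Incidences in $\TTT$ are always counted with multiplicity. In particular, the \term{degree} $\deg(e)$ of an edge is the number of faces around a lift of $e$.

\begin{defn}
    An edge is \term{red} if its slope is positive and \term{blue} if its slope is negative. In a tetrahedron $R$, the \term{wide edge} $w(R)$ joins the left and right sides, and the \term{tall edge} $v(R)$ joins the top and bottom. The other four edges are \term{equatorial}. The two faces containing $w(R)$ are the \term{lower} faces, and the two containing $v(R)$ are the \term{upper} faces. We call $R$ a \term{toggle} if $w(R)$ and $v(R)$ have different colors, and a \term{fan} otherwise.
\end{defn}

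Consider the smallest rectangle containing a face. One vertex of the face is a corner of this rectangle, and the other two lie on the two sides that miss this corner. One of the edges at the corner has the full width of the rectangle and the other has its full height. These are the \term{wide} and \term{tall} edges of the face, and they have the same color. The third edge has the other color, and we call it the \term{small} edge of the face.

The smallest rectangle containing an edge or a face has a unique maximal vertical extension and a unique maximal horizontal extension. This has two consequences.
\begin{itemize}
    \item The maps $R\mapsto w(R)$ and $R\mapsto v(R)$ are bijections from tetrahedra to edges.
    \item Every face is a lower face of exactly one tetrahedron, with which it shares its wide edge. It is an upper face of exactly one tetrahedron, with which it shares its tall edge.
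\end{itemize}
So $\TTT$ has $n$ edges and $2n$ faces, and each edge is wide in two faces and tall in two faces. If $m(e)$ is the number of faces whose small edge is $e$, then
\begin{equation}\label{eq.degree}
    \deg(e)-3=1+m(e).
\end{equation}

\begin{claim}\label{cl.small}
    The small edges of the lower faces of $R$ are the two equatorial edges whose color differs from that of $w(R)$. The small edges $a(R)$ and $b(R)$ of the upper faces are the two whose color differs from that of $v(R)$, and
    \begin{equation}\label{eq.widths}
        \wid(R)=\wid(v(R))+\wid(a(R))+\wid(b(R)).
    \end{equation}
\end{claim}
\begin{proof}
    The equatorial edges alternate in color, and each face of $R$ contains two consecutive ones. This identifies the small edges. By reflection we may assume that $v(R)$ is red, so that the bottom vertex is to the left of the top vertex. The blue equatorial edges join the left vertex to the bottom vertex and the top vertex to the right vertex. With $v(R)$ they form a path that crosses $R$ monotonically from left to right.
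\end{proof}

\begin{rem}
    Equation \eqref{eq.widths} is the change of weights under a train track splitting, as in \cite{Ag}. The directed graph with arrows from $w(R)$ to $v(R)$, $a(R)$ and $b(R)$ is the flow graph of Landry, Minsky and Taylor \cite{LMT}.
\end{rem}

\subsection{Cross Sections}\label{sec.sections}

Let $\phi$ be a pseudo-Anosov map whose punctures have been blown up to boundary circles. Its mapping torus $N$ is compact and carries the suspension flow, which returns to the fiber in unit time. Let $\eu\in H^2(N,\partial N)$ be the Euler class of the planes tangent to the fibers, trivialized over $\partial N$ by the tangents to the boundaries of the fibers. For $\alpha\in H^1(N)$ with dual class $\alpha^*\in H_2(N,\partial N)$, put
$$\nu(\alpha)=-\langle\eu,\alpha^*\rangle.$$
This is linear in $\alpha$, and it is multiplied by the degree when $\alpha$ is pulled back to a finite cover.

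\begin{thm}[Fried \cite{Fr1,Fr2}, Thurston \cite{Th1}]\label{thm.fried}
    Let $\alpha\in H^1(N)$ be primitive. Suppose that it is represented by a closed $1$-form whose integral over every flow segment of unit time is at least $c>0$. Then $\alpha$ is dual to a connected cross section of the flow, of Euler characteristic $-\nu(\alpha)$. The first return map is pseudo-Anosov, and its invariant foliations are cut out by the suspensions of those of $\phi$.
\end{thm}

\begin{rem}\label{rem.entropy}
    The entropy of this return map is at most $h(\phi)/c$. Indeed, the entropy of a pseudo-Anosov map is the exponential growth rate of its number of periodic orbits. A closed orbit $\gamma$ of the flow has period $\alpha(\gamma)$ under the return map, and this is at least $c$ times its period under $\phi$.
\end{rem}

\subsection{Torsion and Minors}\label{sec.minors}

If an integer matrix has rank $r$, the order of the torsion of its cokernel is the greatest common divisor of its $r\times r$ minors. So this order is at most the largest absolute value of a minor, the empty minor being $1$. It is standard to combine this with Hadamard's inequality (see \cite{So}). We will use the following familiar property of incidence matrices in its place.

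\begin{defn}
    Let $G$ be a finite graph, possibly with loops and multiple edges. A \term{signed incidence matrix} of $G$ has a column for each vertex and a row for each edge. The row of an edge from $x$ to $y$ is $\pm\delta_x\pm\delta_y$, with any choice of signs.
\end{defn}

\begin{claim}\label{cl.incidence}
    Every minor of a signed incidence matrix of $G$ has absolute value at most $2^{b_1(G)}$.
\end{claim}
\begin{proof}
    A nonzero minor is given by equally many edges and vertices. If one of its edges has only one end among its vertices, expand along that row. If one of its vertices meets only one end of its edges, expand along that column. Neither step changes the absolute value. When no step is possible, the remaining vertices and edges form a subgraph with all degrees at least $2$ and average degree $2$. This is a disjoint union of at most $b_1(G)$ cycles, and each cycle contributes a factor $\pm1\pm1$.
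\end{proof}

\section{Edge Degrees of Veering Triangulations}\label{chap.degrees}

Throughout this section $f$ is fully punctured, and $\TTT$ has $n$ tetrahedra, of which $\tau$ are toggles. We put
$$Q=\prod_e(\deg(e)-3),$$
where $e$ runs over the edges of $\TTT$. By Equation \eqref{eq.degree}, every factor is at least $1$.

\begin{thm}\label{thm.degrees}
    $3^\tau\leq Q\leq P^3$.
\end{thm}

The upper bound is Lemma \ref{lem.upper} and the lower bound is Lemma \ref{lem.toggles}.

\begin{exam}
    Let $f$ act on the once-punctured torus by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then $\TTT$ is the usual triangulation of the figure-eight knot complement, with two toggles and two edges of degree $6$. Here $3^\tau=Q=9$ and $P^3=9+4\sqrt5$.
\end{exam}

\subsection{Ratios of Widths}\label{sec.ratios}

\begin{defn}
    For an edge $e$, let $R$ be the tetrahedron with $v(R)=e$, and put
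    $$\rho(e)=\frac{\wid(R)}{\wid(e)}=\frac{\wid(w(R))}{\wid(v(R))}.$$
\end{defn}

\begin{lem}\label{lem.product}
    $\prod_e\rho(e)=P^3$.
\end{lem}
\begin{proof}
    Each triangulation $\TTT_i$ in Theorem \ref{thm.veering} has $3|\chi(S)|$ edges. Consider the product of their widths. In passing from $\TTT_{i-1}$ to $\TTT_i$ it is divided by $\rho(v(R_i))$. In passing from $\TTT_0$ to $\TTT_n$ it is divided by $\lambda^{3|\chi(S)|}$.
\end{proof}

\begin{lem}\label{lem.upper}
    $Q\leq P^3$.
\end{lem}
\begin{proof}
    Let $e$ be any edge of a maximal rectangle $R$. The part of $R$ between the heights of the two endpoints of $e$ is a horizontal extension of the rectangle spanned by $e$. So it lies in the maximal rectangle whose tall edge is $e$, and therefore
    $$\frac1{\rho(e)}\leq\frac{\wid(e)}{\wid(R)}.$$
    Apply this to $a(R)$ and $b(R)$. By Equation \eqref{eq.widths},
    $$\frac1{\rho(v(R))}+\frac1{\rho(a(R))}+\frac1{\rho(b(R))}\leq1.$$
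    Now sum over the $n$ tetrahedra. An edge $e$ appears once as $v(R)$. Since every face is an upper face of exactly one tetrahedron, $e$ appears $m(e)$ times as $a(R)$ or $b(R)$. Hence
    $$\frac1n\sum_e\frac{1+m(e)}{\rho(e)}\leq1.$$
    There are $n$ edges, so the inequality of arithmetic and geometric means gives $\prod_e(1+m(e))\leq\prod_e\rho(e)$. We conclude by Equation \eqref{eq.degree} and Lemma \ref{lem.product}.
\end{proof}

\subsection{Toggles}\label{sec.toggles}

The next proof uses the positions of the toggles around an edge, which were described by Futer and Gu\'eritaud in \cite{FG}.

\begin{lem}\label{lem.toggles}
    $3^\tau\leq Q$.
\end{lem}
\begin{proof}
    List the faces around an edge $e$ in cyclic order, and mark the $m(e)$ faces in which $e$ is small. Let $\sigma(e)$ be the number of consecutive pairs in which exactly one face is marked. The four unmarked faces come in two consecutive pairs: the lower faces of the tetrahedron with wide edge $e$, and the upper faces of the tetrahedron with tall edge $e$. So $\sigma(e)\leq\min\{4,2m(e)\}$. Checking the cases $m(e)=0$, $m(e)=1$ and $m(e)\geq2$, we get
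    \begin{equation}\label{eq.sigma}
        1+m(e)\geq3^{\sigma(e)/4}.
    \end{equation}
    An equatorial edge of $R$ lies in one upper face and one lower face of $R$. By Claim \ref{cl.small}, it is small in exactly one of them if and only if $R$ is a toggle. Thus $\sum_e\sigma(e)=4\tau$, and we multiply \eqref{eq.sigma} over all edges.
\end{proof}

\section{Upper Bounds for Torsion}\label{chap.upper}

\begin{thm}\label{thm.punctured}
    If $f$ is fully punctured, then $\tor(f)\leq P^7$.
\end{thm}

\begin{thm}\label{thm.general}
    Every pseudo-Anosov map $f:S\to S$ of entropy $h$ satisfies
    $$\log\tor(f)\leq 125\,|\chi(S)|\,h\,\log\left(2+\frac1h\right).$$
\end{thm}

Both follow from Proposition \ref{prop.minors}. The first is proved in Section \ref{sec.matrix} and the second in Section \ref{sec.fill}. We begin with a consequence for the maps of small dilatation studied in \cite{FLM}.

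\begin{corollary}\label{cor.polynomial}
    On the closed surface of genus $g$, we have $\tor(f)\leq(18g)^{125\log P}$. In particular, for bounded $P$ the torsion is at most polynomial in the genus.
\end{corollary}
\begin{proof}
    Equation \eqref{eq.penner} gives $2+1/h\leq18g$.
\end{proof}

\begin{exam}
    Let $f$ act on the once-punctured torus by a matrix of trace less than $-2$. Then $P=\lambda$ and $\tor(f)=P+P^{-1}+2$. So the exponent in Theorem \ref{thm.punctured} cannot be lowered below $1$, even for large $P$.
\end{exam}

For the rest of this section $f$ is any pseudo-Anosov map. The triangulation $\TTT$ and the numbers $n$, $\tau$ and $Q$ are those of $f^\circ$.

\subsection{The Graph of Wide and Tall Edges}\label{sec.graph}

The faces of $\TTT$ are the edges of two different graphs.

\begin{defn}
    The \term{dual graph} $\Gamma$ has a vertex for each tetrahedron, and each face joins the tetrahedra on its two sides. The graph $G$ has a vertex for each edge of $\TTT$, and each face joins its wide edge to its tall edge.
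\end{defn}

\begin{lem}\label{lem.components}
    Every component of $G$ contains the tall edge of a toggle. Hence $\tau\geq1$, and $G$ has at most $\tau$ components.
\end{lem}
\begin{proof}
    Let $V$ be the vertex set of a component, and suppose that every tetrahedron in $\RRR=\{R:v(R)\in V\}$ is a fan. In a fan $R$, let $e$ and $e'$ be the equatorial edges with the same color as $w(R)$ and $v(R)$. By Claim \ref{cl.small}, the four faces of $R$ form a closed walk
    \begin{equation}\label{eq.walk}
        w(R),\ e,\ v(R),\ e',\ w(R)
    \end{equation}
    in $G$. So $w(R)\in V$ for all $R\in\RRR$. As $v$ and $w$ are bijections, it follows that $\RRR=\{R:w(R)\in V\}$.

    Every face of a tetrahedron in $\RRR$ has its wide and tall edges in $V$. One of the two tetrahedra at this face shares its wide edge and the other shares its tall edge, so both belong to $\RRR$. Since $\Gamma$ is connected, $\RRR$ contains every tetrahedron and $V$ contains every edge. But all edges in $V$ have the same color, while every face has edges of both colors.
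\end{proof}

Fix a spanning forest $\Phi$ of $\Gamma$ in which each tree contains exactly one toggle, its root. It consists of $n-\tau$ faces. Let $G'$ be the graph obtained from $G$ by deleting these faces.

\begin{lem}\label{lem.betti}
    $b_1(G')\leq2\tau$.
\end{lem}
\begin{proof}
    For a fan $R$, let $F_R\in\Phi$ be the face leading from $R$ toward its root. We show that the ends of $F_R$ in $G$ are connected in $G'$, working from the leaves of $\Phi$ toward the roots. The face $F_R$ is not a loop of $\Gamma$, so it occurs exactly once in the closed walk \eqref{eq.walk}. Each other step of this walk is either an edge of $G'$ or the face $F_{R'}$ of a child $R'$ of $R$, whose ends are connected in $G'$ by induction.

    So $G'$ has the same components as $G$, and there are at most $\tau$ of them. It has $n$ vertices and $n+\tau$ edges, which gives the result.
\end{proof}

\subsection{A Presentation Matrix}\label{sec.matrix}

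\begin{prop}\label{prop.minors}
    Suppose that each meridian $\mu_i$ is homotopic in $M_{f^\circ}$ to a closed walk in $\Gamma$ of length at most $\ell_i$, where $\ell_i\geq1$. Then
    $$\tor(f)\leq Q^{7/3}\,\ell_1\cdots\ell_s.$$
\end{prop}
\begin{proof}
    The manifold $M_{f^\circ}$ deformation retracts onto the $2$-complex dual to $\TTT$. This complex has $1$-skeleton $\Gamma$ and one $2$-cell for each edge of $\TTT$. Attach $s$ more $2$-cells along the given walks, and collapse each tree of $\Phi$ to a point. By Equation \eqref{eq.filling}, the first homology of the resulting complex is $H_1(M_f)$.

    Let $B$ be the matrix of its boundary map from $2$-chains to $1$-chains. The $1$-chains modulo the $1$-cycles form a free abelian group, so $\tor(f)$ is the order of the torsion of the cokernel of $B$. By Section \ref{sec.minors}, it is enough to bound every minor of $B$.

    The rows of $B$ are the faces outside $\Phi$, which are the edges of $G'$. The column of an edge $e$ of $\TTT$ is a signed sum of those faces around $e$ that are outside $\Phi$. Separate the occurrences of $e$ as a wide or tall edge from its occurrences as a small edge. This writes the column as $A_e$ plus at most $m(e)$ signed unit vectors, where the $A_e$ are the columns of a signed incidence matrix $A$ of $G'$. The column of $\mu_i$ is a sum of at most $\ell_i$ signed unit vectors.

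    Expand a minor of $B$ by linearity in each of its columns. The number of terms is at most
    $$\prod_e(1+m(e))\cdot\ell_1\cdots\ell_s=Q\,\ell_1\cdots\ell_s.$$
    In each term, every column comes from $A$ or from a signed unit vector. After expanding along the latter, the term is either zero or a minor of $A$ up to sign. By Claim \ref{cl.incidence} and Lemma \ref{lem.betti}, its absolute value is at most $4^\tau$. Since $4^3<3^4$, Lemma \ref{lem.toggles} gives $4^\tau\leq Q^{4/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.punctured}]
    Here $s=0$, so $\tor(f)\leq Q^{7/3}\leq P^7$ by Theorem \ref{thm.degrees}.
\end{proof}

\subsection{Filling the Singular Orbits}\label{sec.fill}

Put $X=|\chi(S^\circ)|$, so that Theorem \ref{thm.degrees} reads
\begin{equation}\label{eq.logQ}
    \log Q\leq3Xh.
\end{equation}

\begin{lem}\label{lem.meridians}
    Suppose that $s\geq1$. Then $s\leq6Xh$, and the numbers in Proposition \ref{prop.minors} may be chosen with
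    $$\ell_1\cdots\ell_s\leq Q^2\left(\frac{12X}{s}\right)^s.$$
\end{lem}
\begin{proof}
    The points $z_1,\dots,z_s$ give distinct cusps of $M_{f^\circ}$. The link of the $i$th cusp is a triangulated torus. Its vertices are ends of edges of $\TTT$, and the degree of such a vertex is the degree of the edge. Let $\Delta_i$ be the largest of these degrees. The average degree in a triangulated torus is $6$, so $\Delta_i\geq6$ and $\Delta_i\leq2(\Delta_i-3)$. An edge has only two ends, and hence
    \begin{equation}\label{eq.cusps}
        3^s\leq\prod_{i=1}^s(\Delta_i-3)\leq Q^2,\qquad\prod_{i=1}^s\Delta_i\leq2^sQ^2.
    \end{equation}
    The first of these and Equation \eqref{eq.logQ} give $s\leq6Xh$.

    Let $d_i$ be the number of ends of edges of $\TTT_0$ at $z_i$. As $\TTT_0$ has $3X$ edges, $d_1+\dots+d_s\leq6X$, and so $d_1\cdots d_s\leq(6X/s)^s$. The layer $\TTT_0$ is homotopic to the fiber and consists of faces of $\TTT$. Its corners at $z_i$ form a closed edge path of length $d_i$ in the link, homotopic to $\mu_i$. Choose a triangle of the link next to each edge of this path. Consecutive triangles share a vertex of the path, and we join them by turning around that vertex in at most $\Delta_i$ steps. The resulting closed walk through triangles is homotopic to the path. Triangles and edges of the link lie in tetrahedra and faces of $\TTT$, so we obtain a closed walk in $\Gamma$ homotopic to $\mu_i$. We may therefore take $\ell_i=d_i\Delta_i$, and the bound follows from \eqref{eq.cusps}.
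\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
    If $s=0$, this follows from Theorem \ref{thm.punctured}. Otherwise Proposition \ref{prop.minors}, Lemma \ref{lem.meridians} and Equation \eqref{eq.logQ} give
    $$\log\tor(f)\leq13Xh+s\log\frac{12X}{s}.$$
    The function $y\mapsto y\log(12X/y)$ increases on $(0,X]$. We have $s\leq6Xh$, and $s\leq X$ by Claim \ref{cl.chi}. If $h\leq1/6$, the last term is at most $6Xh\log(2/h)$. If $h\geq1/6$, it is at most $X\log12\leq6Xh\log12$. Both $2/h$ and $12$ are at most $6(2+1/h)$. Since $13+6\log6<35\log2$, we obtain
    $$\log\tor(f)\leq Xh\left(13+6\log6+6\log\left(2+\frac1h\right)\right)\leq41Xh\log\left(2+\frac1h\right).$$
    Finally $X\leq3|\chi(S)|$ by Claim \ref{cl.chi}.
\end{proof}

\section{Mapping Tori with Large Torsion}\label{chap.examples}

We now show that Theorem \ref{thm.general} has the right order on every closed surface. A product of two multitwists is enough when the entropy is bounded below. For small entropy we vary the fibration of a fixed manifold, as McMullen does in \cite[\S10]{Mc}, and pass to cyclic covers (compare \cite{ALM}). To reach every genus we add classes of genus two surfaces, a device used by Yazdi in \cite{Ya}. The torsion is detected by a degree one map. Producing such maps by surgery on null-homotopic curves is a method of Boileau and Wang \cite{BW}.

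\subsection{An Example with Large Entropy}\label{sec.chain}

\begin{prop}\label{prop.chain}
    For all integers $g\geq2$ and $r\geq1$, the closed surface of genus $g$ has a pseudo-Anosov map $f$ with $\lambda\leq4r^2+2$ and $\tor(f)=r^{2g}$.
\end{prop}
\begin{proof}
    Take a chain of curves $c_1,\dots,c_{2g}$, in which consecutive curves meet once and all other pairs are disjoint. These curves fill the surface and form a basis of its homology. Let
    $$f=(T_{c_1}T_{c_3}\cdots T_{c_{2g-1}})^r\,(T_{c_2}T_{c_4}\cdots T_{c_{2g}})^{-r}.$$
    By Thurston's construction \cite{Th2}, $f$ is pseudo-Anosov and $\lambda+\lambda^{-1}=2+r^2\theta^2$, where $\theta<2$ is the spectral radius of the path with $2g$ vertices.

    List the odd curves first. On homology the two factors act by
    $$\begin{pmatrix}I&rU\\0&I\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}I&0\\rV&I\end{pmatrix},\quad\mbox{so that}\quad f_*-I=\begin{pmatrix}r^2UV&rU\\rV&0\end{pmatrix}.$$
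    Here $U$ and $V$ are triangular $g\times g$ matrices with diagonal entries $\pm1$. Thus $|\det(f_*-I)|=r^{2g}$, and $H_1(M_f)=\ZZ\oplus\mathrm{coker}(f_*-I)$.
\end{proof}

\subsection{Examples with Small Entropy}\label{sec.small}

\begin{thm}\label{thm.examples}
    There is a constant $C_0$ with the following property. For all integers $k\geq1$ and $g\geq C_0k$, the closed surface of genus $g$ has a pseudo-Anosov map $f$ such that
    \begin{itemize}
        \item the entropy of $f$ is at most $C_0k/g$, and
        \item $H_1(M_f)$ has a direct summand $(\ZZ/D\ZZ)^{2k-2}$ with $D\geq g/(6k)$.
    \end{itemize}
\end{thm}

The proof takes up Sections \ref{sec.pinch} and \ref{sec.covers}. We first draw the conclusions.

\begin{corollary}\label{cor.unbounded}
    For every $k\geq2$ and every large $g$, the closed surface of genus $g$ has a pseudo-Anosov map with $P\leq e^{2C_0k}$ and $\tor(f)\geq(g/6k)^{2k-2}$. So no function of $P$ bounds the torsion on closed surfaces, and the exponent in Corollary \ref{cor.polynomial} must grow linearly in $\log P$.
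\end{corollary}
\begin{proof}
    For the maps of Theorem \ref{thm.examples}, $\log P=(2g-2)h\leq2C_0k$.
\end{proof}

\begin{thm}\label{thm.least}
    There is a constant $C$ such that, for all $g\geq2$ and $T\geq2$,
    $$\frac1C\,E(g,T)\leq L(g,T)\leq C\,E(g,T),\quad\mbox{where }E(g,T)=\frac1g\left(1+\frac{\log T}{\log(2+g/\log T)}\right).$$
\end{thm}
\begin{proof}
    Put $u=\log T$ and $x=u/g$, so that $E(g,T)=1/g+x/\log(2+1/x)$.

    We start with the lower bound. If $\tor(f)\geq T$, Theorem \ref{thm.general} gives
    \begin{equation}\label{eq.x}
        x\leq250\,h\log(2+1/h).
    \end{equation}
    We claim that $\log(2+1/h)\leq20\log(2+1/x)$. This is clear when $h\geq1$. When $h<1$ we have $\log(2+1/h)\leq2/\sqrt h$, so \eqref{eq.x} gives $1/h\leq(500/x)^2$. As $500<2^9$, it follows that $2+1/h\leq(2+1/x)^{20}$. Therefore
    $$h\geq\frac{x}{5000\log(2+1/x)}.$$
    Averaging this with Equation \eqref{eq.penner} proves the lower bound.

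    For the upper bound, let $\delta=\min\{1/(4C_0),1/576\}$. Suppose first that $x\geq\delta$. Proposition \ref{prop.chain} with $r=\lceil e^{x/2}\rceil$ gives $\tor(f)\geq T$ and
    $$h\leq\log(18e^x)\leq(1+3/\delta)\,x.$$
    This is enough, because $\log(2+1/x)\leq\log(2+1/\delta)$.

    Now suppose that $x<\delta$, and let $k=1+\lceil u/\log(1/x)\rceil$. Since $u\geq\log2$, we have $k\leq u+2\leq4u$. So $g\geq C_0k$, and Theorem \ref{thm.examples} applies with
    $$D\geq\frac1{24x}\geq x^{-1/2}.$$
    Then $\log\tor(f)\geq(k-1)\log(1/x)\geq u$, and
    $$h\leq\frac{C_0k}g\leq C_0\left(\frac2g+\frac{x}{\log(1/x)}\right)\leq2C_0\,E(g,T).\qedhere$$
\end{proof}

\subsection{A Pinching Map}\label{sec.pinch}

Let $\Sigma$ be the closed surface of genus $3$, and let $S$ be the complement of an open disk in $\Sigma$. Fix a subsurface $H$ in the interior of $S$, of genus $2$ and with one boundary circle. Collapsing $H$ to a point gives a map $p:S\to W$ onto a torus $W$ with one hole.

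Inside $H$, choose disjoint oriented nonseparating curves $b$ and $b'$ and a subsurface $Y$ of genus $1$ with $\partial Y=b-b'$. The curves $b$ and $b'$ are not isotopic in $\Sigma$. Let $\psi$ be a diffeomorphism supported in $H$ that takes $b$ to $b'$ as oriented curves.

\begin{lem}\label{lem.curve}
    There are a curve $c\subset S$, bounding a one-holed torus that contains $b$, and an integer $r$ such that $\phi=\psi T_c^r$ is a pseudo-Anosov mapping class of $S$.
\end{lem}
\begin{proof}
    We work first in $\Sigma$. Let $c_0$ bound a one-holed torus containing $b$, and let $\vartheta$ be a mapping class that fixes $b$ and is pseudo-Anosov on $\Sigma\setminus b$. Each curve $c_j=\vartheta^j(c_0)$ bounds a one-holed torus containing $b$. These curves converge projectively to a minimal measured lamination $\Lambda$ that fills $\Sigma\setminus b$.

    Suppose that, for infinitely many $j$, some essential curve is disjoint from both $c_j$ and $\psi(c_j)$. A projective limit of these curves has intersection number zero with $\Lambda$ and with $\psi(\Lambda)$. Each component of its support is then $b$ or the support of $\Lambda$, and it is also $b'$ or the support of $\psi(\Lambda)$. This is impossible, since $b\neq b'$ and the two laminations fill different subsurfaces. So $c=c_j$ and $\psi(c)$ fill $\Sigma$ for large $j$. By Theorem \ref{thm.fathi}, some $\psi T_c^r$ is pseudo-Anosov on $\Sigma$.

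    The one-holed torus is a neighborhood of $b$ and of one other curve, so we may isotope it off the disk $\Sigma\setminus S$. Now $\phi$ is defined on $S$. Every essential nonperipheral curve of $S$ is essential in $\Sigma$. If $\phi$ were periodic or reducible on $S$, it would therefore be so on $\Sigma$.
\end{proof}

We take $T_c$ to be supported in an annulus $A$ that misses $b$ and $\partial S$. Then $\phi$ is the identity on $\partial S$, and $\phi(b)=b'$. Let $N$ be the mapping torus of $\phi$. It contains the closed orientable surface of genus $2$
$$F=(Y\times\{0\})\cup(b\times[0,1]).$$

\begin{lem}\label{lem.pinch}
    We have $\langle\eu,[F]\rangle=\pm2$. There is also a map $q:N\to W\times S^1$ such that
    \begin{itemize}
        \item $q$ commutes with the projections to $S^1$ and restricts to $p$ on $S\times\{0\}$,
        \item $q$ maps $\partial N$ homeomorphically onto $\partial W\times S^1$, and
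        \item $q(F)$ lies in $p(H)\times S^1$, which is a single circle.
    \end{itemize}
\end{lem}
\begin{proof}
    The tangent vectors of $b$ give a nonvanishing section of the fiber planes over $b\times[0,1]$. Along $\partial Y$ this section is tangent to $\partial Y$, so the obstruction to extending it over $Y$ is $\chi(Y)=-2$.

    The curve $c$ is the commutator of $b$ with another loop, and $p(b)$ is a point. So $p|_A$ lifts to the universal cover of $W$, which is contractible. It follows that $p|_A$ and $pT_c^r|_A$ are homotopic relative to $\partial A$. Since $p\psi=p$, we get a homotopy $p_t$ from $p_0=p$ to $p_1=p\phi$ that is stationary outside $A$. Put $q(y,t)=(p_t(y),t)$.
\end{proof}

We orient $F$ so that $\langle\eu,[F]\rangle=-2$.

\subsection{Covers and Dehn Fillings}\label{sec.covers}

Fix a primitive class $\xi\in H^1(W)$. For $k\geq1$, let $W_k\to W$ be the cyclic cover of degree $2k$ defined by $\xi$ modulo $2k$. It is a torus with $2k$ holes, and it covers $W_1$ with degree $k$. Let $N_k\to N$ be the pullback under $q$ of the cover $W_k\times S^1\to W\times S^1$. Then $q$ lifts to a map
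$$q_k:N_k\to W_k\times S^1,$$
which is a homeomorphism on the boundary and hence has degree one for suitable orientations. As $p$ is surjective on fundamental groups, $N_k$ is the mapping torus of a lift of $\phi$ to a connected surface of Euler characteristic $-10k$. This lift has entropy $h(\phi)$.

We use three kinds of classes in $H^1(N_k)$.
\begin{itemize}
    \item The class $[dt]$ of the fibration has $\nu([dt])=10k$.
    \item Fix a class in $H^1(W_1)$ with values $1$ and $-1$ on the two boundary circles, and let $\zeta$ be its pullback to $N_k$. It is pulled back from $N_1$, so $\nu(\zeta)=ak$ for an integer $a$ independent of $k$.
    \item By Lemma \ref{lem.pinch}, the preimage of $F$ consists of $2k$ disjoint copies of $F$. Their dual classes $\beta_1,\dots,\beta_{2k}$ vanish on $\partial N_k$ and have $\nu(\beta_i)=2$.
\end{itemize}

\begin{defn}
    For a positive integer $D$ and $j_1,\dots,j_{2k}\in\{0,1,2,3\}$, let
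    $$\alpha=D[dt]+\zeta+\sum_{i=1}^{2k}j_i\beta_i.$$
\end{defn}

Identify $\partial N_k$ with $\partial W_k\times S^1$ by $q_k$. Let $\gamma_1,\dots,\gamma_{2k}$ be the oriented boundary circles of $W_k$, and let $z$ be the class of the $S^1$ factor. On the $i$th boundary torus,
\begin{equation}\label{eq.boundary}
    \alpha(z)=D\quad\mbox{and}\quad\alpha(\gamma_i)=\varepsilon_i=\pm1,\qquad\mbox{where }\sum_i\varepsilon_i=0.
\end{equation}
In particular $\alpha$ is primitive, and so is its restriction to each boundary torus. The kernel of this restriction is generated by $D\gamma_i-\varepsilon_iz$. Let $M$ be the closed manifold obtained from $N_k$ by Dehn filling along these $2k$ slopes.

\begin{lem}\label{lem.fibered}
    There are integers $D_0$ and $\kappa$, independent of $k$ and of the $j_i$, such that the following holds for $D\geq D_0$. The manifold $M$ is the mapping torus of a pseudo-Anosov map of entropy at most $2h(\phi)/D$ on the closed surface of genus
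    \begin{equation}\label{eq.genus}
        g=1+(5D+\kappa)k+\sum_{i=1}^{2k}j_i.
    \end{equation}
\end{lem}
\begin{proof}
    Give $N$ the suspension flow of the pseudo-Anosov representative of $\phi$, and fix a Riemannian metric. Lift both to every $N_k$. By compactness there is a constant $K_1$ such that every flow segment of unit time in $N$ is homotopic, relative to its ends, to a path of length at most $K_1$. The same constant works in each $N_k$.

    Represent $\zeta$ by the pullback of a fixed closed $1$-form on $N_1$. Represent the $\beta_i$ by the lifts of a fixed closed $1$-form supported in a tubular neighborhood of $F$. These lifts have disjoint supports. So $\zeta+\sum j_i\beta_i$ is represented by a form whose pointwise norm is bounded by a constant $K_2$ independent of $k$. Take $D_0\geq\max\{2K_1K_2,4\}$. For $D\geq D_0$, the resulting form representing $\alpha$ has integral at least $D/2$ over every flow segment of unit time.

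    By Theorem \ref{thm.fried} and Remark \ref{rem.entropy}, $\alpha$ is dual to a connected cross section whose return map is pseudo-Anosov, with entropy at most $2h(\phi)/D$. By \eqref{eq.boundary}, the cross section has one boundary circle on each boundary torus. Each such torus contains a closed orbit traced by the end of a stable prong, and this orbit meets the cross section at least $D/2\geq2$ times. So every boundary circle has at least two prongs. Collapsing the boundary circles to points therefore gives a pseudo-Anosov map of a closed surface, with the same entropy. Its mapping torus is $M$, and its genus satisfies
    $$2g-2=\nu(\alpha)-2k=10Dk+ak-2k+2\sum_ij_i.$$
    The case $k=1$ shows that $a$ is even. Put $\kappa=a/2-1$, and increase $D_0$ if necessary so that $g\geq2$.
\end{proof}

\begin{lem}\label{lem.summand}
    $H_1(M)$ has a direct summand $(\ZZ/D\ZZ)^{2k-2}$.
\end{lem}
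\begin{proof}
    Let $Z$ be the Seifert fibered space obtained by filling $W_k\times S^1$ along the same slopes. The map $q_k$ extends over the solid tori to a degree one map $M\to Z$. By Poincar\'e duality, a degree one map of closed oriented manifolds induces a split surjection on homology. So it suffices to compute $H_1(Z)$.

    This group is the sum of $\ZZ^2$, coming from the genus of $W_k$, and the group generated by $z,\gamma_1,\dots,\gamma_{2k}$ with the relations
    $$\sum_i\gamma_i=0,\qquad D\varepsilon_i\gamma_i=z\quad(1\leq i\leq2k).$$
    Change generators to $z$, $y=\varepsilon_1\gamma_1$ and $y_i=\varepsilon_i\gamma_i-y$ for $2\leq i\leq2k$. Since $\sum_i\varepsilon_i=0$, the relations become
    $$\sum_{i=2}^{2k}\varepsilon_iy_i=0,\qquad z=Dy,\qquad Dy_i=0\quad(2\leq i\leq2k).$$
    Hence $H_1(Z)\cong\ZZ^3\oplus(\ZZ/D\ZZ)^{2k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.examples}]
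    We may assume that $D_0\geq|\kappa|+6$. Let
    $$C_0=\max\{6D_0,\,12h(\phi)\},$$
    and suppose that $g\geq C_0k$. Then $g\geq1+(5D_0+\kappa)k$, so we can write
    $$g=1+(5D+\kappa)k+j\quad\mbox{with }D\geq D_0\mbox{ and }0\leq j<5k.$$
    Choose $j_1,\dots,j_{2k}\in\{0,1,2,3\}$ with sum $j$. By Equation \eqref{eq.genus}, Lemma \ref{lem.fibered} gives a pseudo-Anosov map $f$ in genus $g$ with $M_f=M$. We have $g\leq(5D+\kappa+6)k\leq6Dk$. So $D\geq g/(6k)$, and the entropy of $f$ is at most $12h(\phi)k/g$. Lemma \ref{lem.summand} provides the direct summand.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol. Ideal triangulations of pseudo-Anosov mapping tori. In \emph{Topology and Geometry in Dimension Three}, Contemp. Math. 560, pages 1--17. Amer. Math. Soc., 2011.

\bibitem{ALM} I.~Agol, C.~J. Leininger, and D.~Margalit. Pseudo-Anosov stretch factors and homology of mapping tori. \emph{J. Lond. Math. Soc. (2)}, 93:664--682, 2016.

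\bibitem{BGS} U.~Bader, T.~Gelander, and R.~Sauer. Homology and homotopy complexity in negative curvature. \emph{J. Eur. Math. Soc.}, 22:2537--2571, 2020.

\bibitem{BW} M.~Boileau and S.~Wang. Non-zero degree maps and surface bundles over $S^1$. \emph{J. Differential Geom.}, 43:789--806, 1996.

\bibitem{FLM} B.~Farb, C.~J. Leininger, and D.~Margalit. Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds. \emph{Adv. Math.}, 228:1466--1502, 2011.

\bibitem{Fa} A.~Fathi. Dehn twists and pseudo-Anosov diffeomorphisms. \emph{Invent. Math.}, 87:129--151, 1987.

\bibitem{Fr1} D.~Fried. Fibrations over $S^1$ with pseudo-Anosov monodromy. In \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, pages 251--266. Soc. Math. France, 1979.

\bibitem{Fr2} D.~Fried. The geometry of cross sections to flows. \emph{Topology}, 21:353--371, 1982.

\bibitem{FG} D.~Futer and F.~Gu\'eritaud. Explicit angle structures for veering triangulations. \emph{Algebr. Geom. Topol.}, 13:205--235, 2013.

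\bibitem{Gu} F.~Gu\'eritaud. Veering triangulations and Cannon--Thurston maps. \emph{J. Topol.}, 9:957--983, 2016.

\bibitem{Ko} T.~Koberda. Homological eigenvalues of mapping classes and torsion homology growth for fibered 3-manifolds. arXiv:1205.0215, 2012.

\bibitem{KM} S.~Kojima and G.~McShane. Normalized entropy versus volume for pseudo-Anosovs. \emph{Geom. Topol.}, 22:2403--2426, 2018.

\bibitem{LMT} M.~Landry, Y.~N. Minsky, and S.~J. Taylor. A polynomial invariant for veering triangulations. \emph{J. Eur. Math. Soc.}, 26:731--788, 2024.

\bibitem{Le} T.~T.~Q. L\^e. Growth of homology torsion in finite coverings and hyperbolic volume. \emph{Ann. Inst. Fourier}, 68:611--645, 2018.

\bibitem{Liu} Y.~Liu. Virtual homological spectral radius of surface automorphisms. \emph{J. Amer. Math. Soc.}, 33:1167--1227, 2020.

\bibitem{Mc} C.~T. McMullen. Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 33:519--560, 2000.

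\bibitem{MT} Y.~N. Minsky and S.~J. Taylor. Fibered faces, veering triangulations, and the arc complex. \emph{Geom. Funct. Anal.}, 27:1450--1496, 2017.

\bibitem{Pe} R.~C. Penner. Bounds on least dilatations. \emph{Proc. Amer. Math. Soc.}, 113:443--450, 1991.

\bibitem{So} C.~Soul\'e. Perfect forms and the Vandiver conjecture. \emph{J. Reine Angew. Math.}, 517:209--221, 1999.

\bibitem{Th1} W.~P. Thurston. A norm for the homology of 3-manifolds. \emph{Mem. Amer. Math. Soc.}, 59(339):99--130, 1986.

\bibitem{Th2} W.~P. Thurston. On the geometry and dynamics of diffeomorphisms of surfaces. \emph{Bull. Amer. Math. Soc. (N.S.)}, 19:417--431, 1988.

\bibitem{Ts} C.~C. Tsang. On the set of normalized dilatations of fully-punctured pseudo-Anosov maps. arXiv:2306.10245, 2023.

\bibitem{Ya} M.~Yazdi. Pseudo-Anosov maps with small stretch factors on punctured surfaces. \emph{Algebr. Geom. Topol.}, 20:2095--2128, 2020.

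\end{thebibliography}

\end{document}
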